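\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\sz#1{\|#1\|}
\def\FL#1{\lfloor #1\rfloor}
\def\tr#1{\langle #1\rangle}
\def\eps{\varepsilon}
\def\oB{{\overline B}}
\def\oM{{\overline M}}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Large acyclic graphs with at least $2\ell+1$ vertices\\
are $\ell$-reconstructible}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph with $n$ vertices is {\it $\ell$-reconstructible} if no other graph has
the same multiset of induced subgraphs with $n-\ell$ vertices. We prove that for
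sufficiently large $n$, every $n$-vertex acyclic graph is $\ell$-reconstructible
whenever $n\ge2\ell+1$. Kostochka, Nahvi, West, and Zirlin had shown that in this
range the subgraphs reveal whether the graph is acyclic. Our result proves
N\'ydl's 1990 conjecture on trees for all but finitely many $n$; the best previous
threshold for trees was $n\ge6\ell+11$. The conclusion is false for $n=2\ell$.
\end{abstract}

\section{Introduction}

Deleting $\ell$ vertices from an $n$-vertex graph in all possible ways yields a
multiset of unlabeled graphs, called its {\it $(n-\ell)$-deck}. When no other
graph has this deck, the graph is {\it $\ell$-reconstructible}. By a counting
argument of Kelly~\cite{Kel}, the deck tells how often each graph with at most
$n-\ell$ vertices occurs as an induced subgraph, so reconstruction only becomes
harder as $\ell$ grows. Manvel~\cite{Man} conjectured that for fixed $\ell$ all
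sufficiently large graphs are $\ell$-reconstructible. For trees, N\'ydl proposed
an exact threshold.

\begin{conjecture}[{\rm N\'ydl~\cite{Nyd}}]\label{nydl}
If $n\ge4$ and $n\ge2\ell+1$, then nonisomorphic $n$-vertex trees have different
$(n-\ell)$-decks.
\end{conjecture}

The conjecture compares trees only with other trees. To reconstruct a tree or a
forest, one must also rule out graphs with cycles. This step is called {\it
recognition} (see~\cite{BH}), and Kostochka, Nahvi, West, and Zirlin carried it
out at the conjectured threshold.

\begin{theorem}[{\rm\cite{KNWZa}}]\label{recog}
If $n\ge2\ell+1$ and $(n,\ell)\ne(5,2)$, then any graph having the same
$(n-\ell)$-deck as an $n$-vertex acyclic graph is acyclic.
\end{theorem}

For large $n$, we strengthen recognition to reconstruction without changing the
threshold.

\begin{theorem}\label{mainthm}
There is a constant $n_0$ such that if $n\ge n_0$ and $n\ge2\ell+1$, then every
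$n$-vertex acyclic graph is $\ell$-reconstructible.
\end{theorem}

\begin{corollary}
Conjecture~\ref{nydl} holds for all but finitely many pairs $(n,\ell)$.
\end{corollary}

The threshold cannot be lowered, since N\'ydl~\cite{Nyd} gave pairs of trees with
$2\ell$ vertices and equal $\ell$-decks. Some lower bound on $n$ is also needed.
Groenland, Johnston, Scott, and Tan~\cite{GJST} found by computer that
Conjecture~\ref{nydl} fails for $(n,\ell)=(13,6)$ and holds for the other values
of $n$ up to $25$.

Trees were shown to be $1$-reconstructible for $n\ge3$ by Kelly~\cite{Kel} and
$2$-reconstructible for $n\ge6$ by Giles~\cite{Gil}. The first threshold valid
for all $\ell$ was $n\ge(9+o(1))\ell$, obtained in~\cite{GJST}. Kostochka, Nahvi,
West, and Zirlin~\cite{KNWZt} lowered it to $n\ge6\ell+11$. The coefficient $2$
had been reached for special families. Spinoza and West~\cite{SW} treated graphs
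with maximum degree $2$. For caterpillars, Hunter~\cite{Hun} proved that
$n\ge2\ell+O(1)$ suffices, and Kostochka, Qu, Ritter, and West~\cite{KQRW}
obtained $n\ge2\ell+1$ when $n\ge48$.

Our proof uses Theorem~\ref{recog} and borrows several earlier ideas. Polynomials
in the number of neighbors of a vertex or subgraph were used by Taylor~\cite{Tay}
and in~\cite{GJST}, where extensions of a fixed subgraph are also counted.
Hunter~\cite{Hun} read the degrees along a caterpillar at a cost sublinear in the
number of vertices off a longest path, and we use the same parameter. Recovering
maximal subgraphs from subgraph counts goes back to Greenwell and
Hemminger~\cite{GH}. The pair counts in Section~\ref{Sext} are related to the
``batons'' of~\cite{KQRW}.

The constant $n_0$ is effective but very large, and we do not compute it. Thus
the following finite problem remains open.

\begin{problem}
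Is $(13,6)$ the only pair $(n,\ell)$ for which Conjecture~\ref{nydl} fails?
\end{problem}

In Section~\ref{Stools} we show that the deck counts the branches of a tree up
to size nearly $n/2$. Section~\ref{Sdiff} provides exact tools for closing the
remaining gap. In Section~\ref{Srestr} we prove that two different trees with the
same deck must be paths up to a bounded number of edges, and in
Section~\ref{Sext} we exclude such trees. Section~\ref{Sfor} extends the result
to forests.

\section{Frames, Tests, and Branches}\label{Stools}

The {\it size} $\sz X$ of a tree $X$ is its number of edges. Two $n$-vertex
forests are {\it equivalent} if every tree of size at most $n/2$ has the same
number of copies in both. Fix equivalent forests $F$ and $F'$, and let $G$ be
their disjoint union $F+F'$. We always assume that $n$ is large. All implied
constants are absolute.

\begin{definition}
Rooted trees are considered up to isomorphism, and an embedding of one in another
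must send root to root. The {\it depth} of a vertex is its distance from the
root, and the {\it height} is the maximum depth. The {\it product} $AB$ is formed
by identifying the roots of $A$ and $B$. The tree $xA$ is formed by adding a new
root adjacent to the root of $A$; such trees are {\it planted}.

A {\it branch} at a vertex $v$ in a forest is a maximal subtree having $v$ as a
leaf. It is rooted at $v$ and {\it begins} with its edge at $v$, so each edge
begins two branches. The branches at the root of a rooted tree are its {\it
factors}. The {\it offshoot} from a subtree $X$ at a vertex $v$ of $X$ is the
product of the branches at $v$ that do not begin with an edge of $X$.
\end{definition}

\begin{definition}
For a tree $X$, an {\it $X$-frame} is an embedding of $X$ in $G$. For a tree $Y$
containing $X$, let $e_Y(\phi)$ count the embeddings of $Y$ that extend the frame
$\phi$. A function on $X$-frames has {\it cost} at most $c$ if it is a real
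linear combination of functions $e_Y$ with $\sz Y\le\sz X+c$.

Similarly, for rooted trees $J$ and $R$, let $e_J(R)$ count the embeddings of $J$
in $R$. A {\it test of size} at most $c$ is a linear combination of functions
$e_J$ with $\sz J\le c$.
\end{definition}

The degree of a specified vertex of a frame has cost at most $1$. A test of size
at most $c$, applied to a specified offshoot from a frame, has cost at most $c$.

\begin{lemma}\label{rules}
Let $X$ be a subtree of $X'$.

(a) The cost of a product is at most the sum of the costs.

(b) Viewing a function on $X$-frames as one on $X'$-frames does not raise its
cost.

(c) Summing a function over the $X'$-frames that extend an $X$-frame raises its
cost by at most $\sz{X'}-\sz X$.

(d) A function on $X$-frames with cost at most $n/2-\sz X$ has the same sum over
the frames in $F$ as over the frames in $F'$.
\end{lemma}
\begin{proof}
Classify the pairs of embeddings counted by $e_Y(\phi)e_{Y'}(\phi)$ according to
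which vertices have the same image. The union of the two images is a tree, so
each class is counted by $e_{Y''}(\phi)$, where $Y''$ is a union of copies of $Y$
and $Y'$ sharing $X$. This proves (a). For (b), classify embeddings in the same
way by their overlap with the given $X'$-frame. In (c), summing $e_Y$ yields
$e_Y$. In (d), the two sums of $e_Y$ count the embeddings of $Y$ in $F$ and $F'$.
\end{proof}

The identities behind (a)--(c) hold in every forest, so they apply also to tests.
We next show that a rooted tree can be separated from any larger competitor by
spending only one more edge.

When a rooted tree $R$ properly contains a rooted tree $Y$, its {\it signature}
(relative to $Y$) is the pair $(r,a)$, where $r$ is the least depth at which $R$
has more vertices than $Y$, and $a$ is the excess at that depth.

\begin{lemma}\label{isolate}
Let $Y$ be a rooted tree. Consider a family of rooted trees in which those
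properly containing $Y$ have at most $j$ distinct signatures. Some test of size
at most $\sz Y+j$ has value $1$ on $Y$ and value $0$ on all other members of the
family. It involves $e_J$ only for trees $J$ containing $Y$.
\end{lemma}
\begin{proof}
For an embedding $\phi$ of $Y$ in $R$, let $y_r(\phi)$ be the number of edges
joining vertices of the image at depth $r-1$ to vertices outside the image. This
function has cost at most $1$. If $R$ has signature $(r,a)$, then every embedding
covers all vertices of depth less than $r$, so $y_r(\phi)=a$ for all $\phi$. The
desired test is
$$\frac1{e_Y(Y)}\sum_\phi\ \prod_{(r,a)}\Bigl(1-\frac{y_r(\phi)}a\Bigr),$$
where the product runs over the signatures that occur.
\end{proof}

The next fact is standard (see~\cite{MR} for stronger statements).

\begin{lemma}\label{interp}
Every real function on a nonempty set $\Omega\subseteq\{0,1\}^r$ agrees with a
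polynomial of degree at most $\log_2|\Omega|$.
\end{lemma}
\begin{proof}
Otherwise, some nonzero weighting of $\Omega$ is orthogonal to all such
polynomials. While its support has more than one point, choose a coordinate $y_i$
that is not constant on the support, and multiply the weighting by $y_i$ or
$1-y_i$ so as to keep at most half of the support. After at most $\log_2|\Omega|$
steps, exactly one point remains. The product of the multipliers is then not
orthogonal to the original weighting.
\end{proof}

Let $s$ be an integer with $2\le s\le2n$ such that all but at most $s$ edges of
$G$ lie on four or fewer paths, taken from distinct components. Put
$$m=\lceil s^{1/4}\rceil\qquad\text{and}\qquad
\eta=\lceil c_0s^{3/4}\log_2s\rceil,$$
where $c_0$ is a sufficiently large constant. Note that $\eta=o(n)$.

\begin{definition}
An edge is {\it $\mu$-heavy} if both branches beginning with it have size greater
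than $\mu$. The $\mu$-heavy edges in a component form a subtree. A vertex of this
subtree is {\it $\mu$-plain} if it is incident to exactly two $\mu$-heavy edges
and its offshoot from them has size at most $\mu$; otherwise it is a {\it
$\mu$-node}. A {\it $\mu$-segment} is a path joining two $\mu$-nodes whose
internal vertices are $\mu$-plain. We omit $\mu$ when it is clear.
\end{definition}

\begin{lemma}\label{few}
(a) In $G$ there are $O(\sqrt s)$ distinct degrees, $O(s)$ vertices with degree
not in $\{0,2\}$, and $O(s)$ paths with a given length and a given first vertex.

(b) There are $O(s/\mu+1)$ incidences between $\mu$-nodes and $\mu$-heavy edges.

(c) If $\sz Y\le3m$, then the indicator that a specified offshoot from a frame is
$Y$ has cost $O(s^{3/4})$. So does the indicator that an edge is $m$-heavy.
\end{lemma}
\begin{proof}
(a) A vertex of degree $d$ meets at least $d-2$ of the edges off the chosen paths,
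and a leaf meets such an edge or ends a chosen path. This gives the first two
bounds. The third follows by extending the paths to distinct leaves.

(b) The offshoots from the subtrees of heavy edges are edge-disjoint, and a path
has edges in at most two of them. Hence at most $s/\mu+8$ of them have size at
least $\mu$. This bounds the number of nodes with one or two heavy edges. In a
forest, the degrees that exceed $2$ sum to at most three times the number of
leaves, which bounds the remaining incidences.

(c) By (a), the indicator that a vertex has a given degree is a polynomial of
degree $O(\sqrt s)$ in its degree. Multiply the appropriate indicators over the
vertices of an embedded copy of $Y$, sum over all embeddings in the offshoot, and
divide by $e_Y(Y)$. Summing the results over all $Y$ with $\sz Y<m$ detects the
branches of size at most $m$, and hence the $m$-heavy edges.
\end{proof}

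\begin{theorem}\label{branch}
Let $L$ be a planted tree. Consider the event that a directed edge begins a
branch isomorphic to $L$ and, in case $\sz L>m$, is $m$-heavy. Its indicator has
cost less than $\sz L+\eta$.
\end{theorem}
\begin{proof}
By Lemma~\ref{few}(c), we may assume $\sz L>m$. Follow a path $v_0,v_1,\ldots$
from the root of $L$, always entering a largest factor of the subtree rooted at
the current vertex. Stop at the first vertex $v_r$ whose subtree $Y$ is a single
vertex or has more than $m$ edges outside a largest factor. The offshoots at
$v_1,\ldots,v_{r-1}$ have size at most $m$.

Use this path as the frame. Let $\Omega$ consist of the frames whose first edge is
$m$-heavy and whose last vertex does not have degree $2$. By Lemma~\ref{few},
$|\Omega|=O(s^2)$, and the indicator of $\Omega$ has cost $O(s^{3/4})$. For
$0<i<r$, let $\chi_i$ indicate that the offshoot at the image of $v_i$ is the same
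as in $L$. By Lemma~\ref{interp}, $\prod\chi_i$ agrees on $\Omega$ with a
polynomial of degree $O(\log s)$ in the functions $\chi_i$. This polynomial has
cost $O(s^{3/4}\log s)$.

It remains to check the last offshoot. If $Y$ is a single vertex, then
Lemma~\ref{few}(c) applies. Otherwise, consider a frame in $\Omega$ whose last
offshoot contains $Y$. Its last edge is $m$-heavy. Its last vertex is an
$m$-node, since the offshoot has more than $m$ edges outside each factor. By
Lemma~\ref{few}(b), only $O(s/m)$ offshoots arise in this way. Hence by
Lemma~\ref{isolate} a test of size at most $\sz Y+O(s^{3/4})$ indicates on
$\Omega$ that the last offshoot is $Y$.

Multiply the three functions and sum over all frames with a given first edge. The
result is a positive constant depending only on $L$ when the event holds, and it
is $0$ otherwise. Since $r+\sz Y\le\sz L$, it has the claimed cost.
\end{proof}

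\begin{corollary}\label{count}
(a) If $\sz L\le n/2-\eta$ and every component of $G$ has more than $\sz L+m$
vertices, then $F$ and $F'$ have equally many branches isomorphic to $L$.

(b) If $\sz S\le n/2-2\eta$, then $F$ and $F'$ have equally many components
isomorphic to $S$.
\end{corollary}
\begin{proof}
In (a), the heaviness condition in Theorem~\ref{branch} is automatic, and
Lemma~\ref{rules}(d) applies. In (b), if $S$ has an $m$-heavy edge, then multiply
the indicators for the two branches beginning with it. Otherwise, root $S$ at a
centroid, so that all its factors have size at most $m$, and use one-vertex
frames. If $\sz S\le3m$, then Lemma~\ref{few}(c) suffices. If $\sz S>3m$, then any
image of the root has more than $m$ edges outside its two largest branches. It is
therefore an $m$-node or the only vertex of its component having no branch larger
than $m$. At most $s/m+4$ components contain $S$, so there are $O(s/m)$ possible
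images, and Lemma~\ref{isolate} applies.
\end{proof}

Along a segment, we can read all the offshoots without paying for their total
size.

\begin{lemma}\label{segment}
Suppose that $\eta\le\mu\le500\eta$ and that all components of $G$ have at least
$n/3$ vertices. Fix rooted trees $Y_1,\ldots,Y_r$. On frames that are paths
$v_0,\ldots,v_r$, consider the event that all edges are $\mu$-heavy, $v_0$ is a
$\mu$-node, and $v_i$ is $\mu$-plain with offshoot $Y_i$ for $1\le i\le r$. Its
indicator has cost $O(\eta\log s)$.
\end{lemma}
\begin{proof}
Summing the indicators in Theorem~\ref{branch} over $\sz L\le\mu$ shows that
being $\mu$-heavy has cost $O(\eta)$. We claim the same for being $\mu$-plain
with offshoot $Y$, where $\sz Y\le\mu$. It suffices to recognize $Y$ as the middle
offshoot of a path with two $\mu$-heavy edges. If $\sz Y\le m$, then use
Lemma~\ref{few}(c). Otherwise, a middle vertex whose offshoot contains $Y$ is an
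$m$-node. It is the middle of only one such path unless it is also a $\mu$-node.
Thus there are $O(s/m+(s/\mu+1)^2)$ competitors, which is $O(\eta)$, and
Lemma~\ref{isolate} proves the claim.

It follows that the set of frames starting with a heavy edge at a node has an
indicator of cost $O(\eta)$. This set has $O(s^2)$ members. On it, apply
Lemma~\ref{interp} to the product of the remaining conditions, each of which has
cost $O(\eta)$.
\end{proof}

\section{Differences of Rooted Trees}\label{Sdiff}

The results of Section~\ref{Stools} waste about $\eta$ edges. To reach the exact
threshold, we need some estimates with no waste. The first saves one edge in
Lemma~\ref{isolate}.

\begin{lemma}\label{four}
Let $R_1,\ldots,R_4$ be rooted trees whose roots have degree $d$, where $d\ge1$.
If $e_J(R_1)+e_J(R_2)=e_J(R_3)+e_J(R_4)$ whenever $J$ has root degree $d$ and
size at most $\sz{R_1}+2$, then $R_1\in\{R_3,R_4\}$.
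\end{lemma}
\begin{proof}
The equation holds trivially when $J$ has larger root degree. Hence
Lemma~\ref{isolate} yields the claim unless $R_2,R_3,R_4$ all properly contain
$R_1$ and have distinct signatures. In that case, let $r$ be the least depth in
these signatures; note that $r\ge2$. The vertices of depth less than $r$ induce
the same tree $J$ in each $R_i$. For every embedding of $J$ in $R_i$, the number
of edges leaving the image is the number $y_i$ of vertices at depth $r$. Summing
this quantity and its square over the embeddings gives tests of size at most
$\sz J+2$. Thus $y_1+y_2=y_3+y_4$ and $y_1^2+y_2^2=y_3^2+y_4^2$, so
$\{y_1,y_2\}=\{y_3,y_4\}$. Some $y_i$ exceeds $y_1$, so $y_2>y_1$. Now $R_2$ has
the same signature as $R_3$ or $R_4$, a contradiction.
\end{proof}

\begin{definition}
Extend the product and the operation $x$ linearly to formal combinations of rooted
trees, graded by size. Let $f(R)$ be the sum of the subtrees of $R$ that contain
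the root. For $R\ne R'$, let $\partial(R,R')$ be the nonzero homogeneous part of
least degree in $f(R)-f(R')$.
\end{definition}

Since $f(AR)=f(A)f(R)$ and $f(xR)=1+xf(R)$, where $1$ is the one-vertex tree,
\begin{equation}\label{shift}
\partial(AR,AR')=\partial(R,R')\qquad\text{and}\qquad
\partial(xR,xR')=x\,\partial(R,R').
\end{equation}
If $\sz R=\sz{R'}$, then $R$ itself occurs in $f(R)-f(R')$. If $\sz R<\sz{R'}$,
then some tree of size $\sz R+1$ occurs. Hence $\deg\partial(R,R')$ is at most the
larger of the two sizes, and
\begin{equation}\label{half}
2\deg\partial(R,R')\le\sz R+\sz{R'}+1.
\end{equation}

\begin{lemma}\label{cross}
Let $u=\partial(R,R')$ and $v=\partial(S,S')$. If $u=x^iu_0$ and $v=x^jv_0$ with
$i+j>\max\{\deg u_0,\deg v_0\}$, then some tree of size $\deg u+\deg v$ has
different numbers of copies in the unrooted forests $RS+R'S'$ and $RS'+R'S$.
\end{lemma}
\begin{proof}
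Subtrees avoiding the roots contribute equally to the two forests. Hence the
difference in the counts of subtrees of size $\deg u+\deg v$ is obtained from
$uv$ by forgetting the root. Each term joins a tree from $u_0$ to a tree from
$v_0$ by a path of length $i+j$.

By the hypothesis on $i+j$, we can redistribute the edges of this path. The
expression then joins nonzero combinations $u'$ and $v'$ of equal degree by a path
of length $1$ or $2$. When two rooted trees of equal size are joined in this way,
the centroid of the result locates the joining path, so the result determines the
unordered pair of rooted trees. The expression can therefore be read as a product
of two nonzero linear forms in commuting indeterminates, and it is not $0$.
\end{proof}

\begin{definition}
A {\it link} is a tree $B$ with an ordered pair of {\it terminals}, possibly
equal. Its {\it spine} is the path joining them. Interchanging the terminals
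yields $\oB$, and $B$ is {\it symmetric} if $B=\oB$ up to isomorphism. Let $B[C]$
be obtained by attaching the rooted tree $C$ at the second terminal and rooting
at the first. Let $\tr{A,B,C}$ be the unrooted tree $A\cdot B[C]$.

For an asymmetric link, write $Y$ and $Y'$ for the offshoots from the spine at the
first and second terminals, and write $M$ for the link left by removing them. The
link is {\it reduced} if $Y\ne Y'$ and these two trees have no common factor. Any
asymmetric link can be reduced by repeatedly deleting a common factor from $Y$
and $Y'$, or deleting both terminals when both are leaves.
\end{definition}

\begin{lemma}\label{reverse}
If $B$ is an asymmetric link and $C$ is a rooted tree, then $B[C]\ne\oB[C]$, and
$v=\partial(B[C],\oB[C])$ satisfies $2\deg v\le\sz B$. If $B$ is reduced and $M$
is symmetric, then $v=\partial(Y,Y')$.
\end{lemma}
\begin{proof}
In a reduction step, transfer to $C$ the part deleted at the second terminal. By
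\eqref{shift}, deleting a common factor does not change $v$, while deleting the
terminals lowers $\deg v$ by $1$ and $\sz B$ by $2$. Hence we may assume that $B$
is reduced. Let $t$ be the length of its spine, and let $W=M[Y'C]$ and
$W'=\oM[YC]$. These trees are planted, with $B[C]=YW$ and $\oB[C]=Y'W'$.

If $M$ is symmetric, then $\partial(W,W')=x^t\partial(Y',Y)$. From
$$f(YW)-f(Y'W')=\bigl(f(Y)-f(Y')\bigr)f(W)+f(Y')\bigl(f(W)-f(W')\bigr)$$
we obtain $v=\partial(Y,Y')$, and \eqref{half} gives the bound.

If $M$ is asymmetric, then $t\ge3$ and $\sz M\ge4$, so it suffices to show
$2\deg v\le\sz Y+\sz{Y'}+4$. Note that for planted $J$, the value $e_J(R)$ is the
sum of $e_J$ over the factors of $R$. If $Y$ and $Y'$ have different numbers of
factors, then $\deg v=1$. If each has one factor, then we may assume
$\sz Y\le\sz{Y'}$. Since $Y\ne Y'$ and $W'$ is larger than $Y$, applying
Lemma~\ref{four} to $Y,W,Y',W'$ yields $\deg v\le\sz Y+2$.

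Otherwise, $Y$ and $Y'$ together have at least four factors. Let $L$ be the second
of them in nonincreasing order of size, so $\sz Y+\sz{Y'}\ge2\sz L+2$. By symmetry,
$L$ is a factor of $Y$, and then it is not a factor of $Y'W'$. At most three
factors of $YW$ and $Y'W'$ are larger than $L$. Hence Lemma~\ref{isolate} yields
$\deg v\le\sz L+3$.
\end{proof}

To apply Lemma~\ref{cross}, we need to know when $\partial(R,R')$ starts with a
long path.

\begin{definition}
Take commuting indeterminates $z$ and $\xi_L$, one for each planted tree $L$. The
{\it profile} of a rooted tree $R$ is $g(R)=\sum\xi_Lz^{d+\sz L}$. The sum is over
all branches $L$ of $R$ directed away from the root, and $d$ is the depth of the
root of $L$. The {\it order} $\ord a$ of a nonzero polynomial $a$ is the least
exponent of $z$ in it.
\end{definition}

\begin{lemma}\label{profile}
Let $A$ and $C$ be distinct rooted trees with sizes in $[h-\delta,h]$. The
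polynomial $g(A)-g(C)$ is nonzero and has order at most $h$. If its order is at
least $h-\delta$, then $\partial(A,C)=x^iu_0$, where $i\ge h-2\delta$ and
$\deg u_0\le2\delta$, and both trees have height at least $i$.
\end{lemma}
\begin{proof}
Start with $A_0=A$ and $C_0=C$. Cancel the common factors of $A_i$ and $C_i$. If
exactly one factor of each remains, then call these $xA_{i+1}$ and $xC_{i+1}$ and
continue. Suppose that the process stops at step $i$. By~\eqref{shift},
$\partial(A,C)=x^i\partial(A_i,C_i)$, and $\deg\partial(A_i,C_i)\le h-i$.

For each remaining factor $L$, the coefficient of $\xi_Lz^{i+\sz L}$ in
$g(A)-g(C)$ is nonzero. Thus the order is at most $i+\sz L$, which is at most $h$.
If one tree has at least two remaining factors, then we can choose $L$ with
$\sz L\le(h-i)/2$. Otherwise only one factor remains altogether, and its size is
the difference between $\sz A$ and $\sz C$, which is at most $\delta$. In both
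cases, $i+\sz L\ge h-\delta$ implies $i\ge h-2\delta$.
\end{proof}

\section{Restricting Trees to Bounded $s$}\label{Srestr}

In this section $F$ and $F'$ are nonisomorphic equivalent trees, which we call $T$
and $T'$. Choose a longest path in each, and let $s$ be $2$ plus the number of
edges off these paths.

\begin{remark}\label{limbs}
Call a branch {\it small} if its size is at most $n/2-\eta$, and call a maximal
small branch a {\it limb}. Two small branches are nested or edge-disjoint. By
Corollary~\ref{count}, $T$ and $T'$ have the same small branches, with
multiplicity. Working down from the largest and discarding those inside limbs
already found, we see that they have the same limbs.

Deleting the nonroot vertices of the limbs leaves subtrees $Z$ of $T$ and $Z'$ of
$T'$ with equal size. They are not single vertices, since $T\not\cong T'$. The
offshoot at any leaf of $Z$ has size greater than $n/2-\eta-1$. Hence $Z$ is a
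path, its two end offshoots have size less than $n/2+\eta-1$, and at most $2\eta$
edges of $T$ lie outside these offshoots. The same holds for $Z'$.
\end{remark}

\begin{lemma}\label{exchange}
We cannot have $T=\tr{A,B,C}$ and $T'=\tr{A,\oB,C}$, where every branch of $B$
leaving its spine has size at most $n/2-30\eta$.
\end{lemma}
\begin{proof}
Suppose otherwise. Since $T\not\cong T'$, the link $B$ is asymmetric. By
transferring the deleted parts to $A$ and $C$, we may assume that $B$ is reduced.
Also $A\ne C$. Let $Y_0,\ldots,Y_t$ be the offshoots along the spine of $B$, so
$Y_0=Y$ and $Y_t=Y'$. Let $h=\max\{\sz A,\sz C\}$ and $h'=\max\{\sz Y,\sz{Y'}\}$.

Call a branch {\it outward} if it contains no edge of the spine. The two trees
have the same outward branches. Every other branch of $T$ contains one of the
branches $x(AY)$ and $x(CY')$, and every other branch of $T'$ contains $x(AY')$ or
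$x(CY)$. Neither of the first two equals either of the last two. Hence a smallest
of these four occurs as a branch unequally often in $T$ and $T'$, so it is not
small. We conclude that all small branches are outward and that the spine lies in
both $Z$ and $Z'$. Thus $\sz M\le2\eta$, and the sizes of $AY$, $CY'$, $AY'$, and
$CY$ lie strictly between $n/2-\eta-1$ and $n/2+\eta-1$. One of these sizes is
$h+h'$. The sizes of $A$ and $C$ differ by less than $2\eta$, as do those of $Y$
and $Y'$.

Let $Q(T)=\sum\xi_L\xi_{L'}z^{\sz L+\sz{L'}+d}$, summed over unordered pairs of
edge-disjoint outward branches $L$ and $L'$, where $d$ is the distance between
their roots. Only the pairs with exactly one member in $B$ contribute differently
in $T'$, so $Q(T)-Q(T')=ab$, where
$$a=g(A)-g(C)\qquad\text{and}\qquad
b=\sum_{r=0}^t\bigl(g(Y_r)-g(Y_{t-r})\bigr)z^r.$$
A term with exponent at most $n/2-2\eta$ involves only small branches, so for it
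the word ``outward'' is no restriction. Its coefficient is found by applying
Theorem~\ref{branch} to the two end edges of paths of length $d+2$, and by
Lemma~\ref{rules} it is the same in both trees. Hence
$\ord a+\ord b>n/2-2\eta$.

By Lemma~\ref{profile}, $\ord a\le h$. Also $\ord b\le h'$, since $\xi_Lz^{\sz L}$
occurs in $b$ when $L$ is a factor of $Y$ or $Y'$. Therefore $\ord a\ge h-3\eta$
and $\ord b\ge h'-3\eta$. Let $u=\partial(A,C)$ and $v=\partial(B[C],\oB[C])$.
Lemma~\ref{profile} yields $u=x^iu_0$ with $i\ge h-6\eta$ and $\deg u_0\le6\eta$.
By \eqref{half} and Lemma~\ref{reverse},
$$2(\deg u+\deg v)\le\sz A+\sz C+1+\sz B=n.$$
Since $\tr{C,B,C}=\tr{C,\oB,C}$, Lemma~\ref{cross} will contradict the equivalence
of $T$ and $T'$ once we verify its hypothesis.

{\bf Case 1:} {\it $M$ is symmetric.}
Here $b=(1-z^t)(g(Y)-g(Y'))$ and $v=\partial(Y,Y')$. By Lemma~\ref{profile},
$v=x^jv_0$ with $j\ge h'-6\eta$ and $\deg v_0\le6\eta$. Thus
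$i+j\ge n/2-14\eta>6\eta$, as needed.

{\bf Case 2:} {\it $M$ is asymmetric.}
Let $L$ be a largest planted tree whose multiplicities $\nu_1,\ldots,\nu_{t-1}$ as
a factor of $Y_1,\ldots,Y_{t-1}$ do not form a palindrome. The coefficient of
$\xi_L$ in $b/(1-z^t)$ is its coefficient in $g(Y)-g(Y')$ plus
$$\frac{z^{\sz L}}{1-z^t}\sum_{r=1}^{t-1}(\nu_r-\nu_{t-r})z^r.$$
From exponent $\sz L$ on, this series has a positive coefficient among any $t$
consecutive exponents. Below exponent $\ord b$, each such term must be canceled by
a copy of $L$ in $Y'$. Hence the height of $Y'$ is at least $\ord b-t-\sz L$, which
is at least $h'-5\eta$. The hypothesis on $B$ now gives $h'\le n/2-25\eta$. Thus
$h\ge23\eta$ and $i\ge17\eta$, and it suffices to prove $\deg v\le14\eta$.

If $Y'$ has height less than $6\eta$, then $\sz B\le24\eta$, and
Lemma~\ref{reverse} applies. Otherwise, form a planted tree $J$ by attaching two
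paths of length $6\eta$ at the second terminal of $M$. It embeds in $B[C]$, using
one path in $Y'$ and one in $C$. It does not embed in $Y'$, which has at most
$5\eta$ edges off a longest path from the root. An embedding in $\oM[YC]$ would
send the second terminal of $M$ to that of $\oM$, since $6\eta>\sz M$, and this
would make $M$ symmetric. Hence $J$ does not embed in $\oB[C]$, and
$\deg v\le\sz J\le14\eta$.
\end{proof}

\begin{theorem}\label{bounded}
There is a constant $s_0$ such that nonisomorphic equivalent trees satisfy
$s\le s_0$.
\end{theorem}
\begin{proof}
At most two limbs have size greater than $n/3$. Hence we can choose
$\mu\in\{20\eta,100\eta,500\eta\}$ so that no limb has size in
$[n/2-2\mu,\,n/2-\mu/2]$. Call the limbs above this range {\it giant}. By
Remark~\ref{limbs}, the internal vertices of $Z$ are $\mu$-plain, and an end of
$Z$ is $\mu$-plain exactly when it carries a giant limb. Thus $Z$ lies in a segment
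$P$ that extends into the giant limbs and into no others. Define $P'$ in $T'$
similarly.

The way in which the heavy edges of a limb split among the segments depends only
on the limb. Hence $P$ and $P'$ have the same length and the same multiset of
branches leaving them. Also, the other segments of $T$ and $T'$ correspond, with
the same offshoots at their internal vertices.

Let $r=\FL{\sz P/2}$. In one of the trees all paths have length at most $n-s/2$,
so $r\le n/2-s/4$. Suppose that $s$ exceeds a large constant. The cost
$O(s^{3/4}\log^2s)$ in Lemma~\ref{segment} is then at most $s/4$. Hence $T$ and
$T'$ have the same multiset of lists formed by reading the first $r$ internal
offshoots from an end of a segment. Discarding the lists from the other segments
leaves the two from $P$ and the two from $P'$. These cover all internal vertices,
so $P$ and $P'$ with their internal offshoots form the same link $B$, when suitably
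oriented. We now have
$$T=\tr{R_1,B,R_2},\qquad T'=\tr{R_3,B,R_4},\qquad R_1R_2=R_3R_4.$$

If there is a giant limb, then it determines one of $R_1,R_2$ and an equal member
of $R_3,R_4$. Thus $\{R_1,R_2\}=\{R_3,R_4\}$, which forces $T'=\tr{R_1,\oB,R_2}$.
The branches leaving the spine of $B$ have size at most $\mu$, contradicting
Lemma~\ref{exchange}.

If there is no giant limb, then let $Y$ be the product of the factors common to
$R_1$ and $R_3$. We can write $R_1=AY$, $R_3=CY$, $R_2=CY'$, and $R_4=AY'$. Add $Y$
and $Y'$ to $B$ at its terminals. The branches leaving the spine are limbs of size
less than $n/2-40\eta$, and again we contradict Lemma~\ref{exchange}.
\end{proof}

\section{The Extreme Case of Bounded $s$}\label{Sext}

We set up this case so that it also covers forests with two components. Suppose
that every component of $G$ has at least $n/3$ vertices, that there are at most
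four components, and that $s\le s_0$, where $s$ is defined using a longest path in
each component.

A {\it thread} is a maximal path whose internal vertices have degree $2$. The
number of threads is bounded. Hence there is a bounded integer $\lambda$, at least
$s+4\eta$, such that the threads shorter than $10\lambda$ have total length at
most $\lambda$. To find it, start with $s+4\eta$ and replace $\lambda$ by that
total whenever the condition fails. Each failure after the first requires a new
thread.

\begin{definition}
A thread is {\it long} if its length is at least $10\lambda$. Deleting the edges
and internal vertices of the long threads leaves subtrees of size at most
$\lambda$, called {\it clusters}. Long threads lie on the chosen paths, so the
clusters in a component form a row. A cluster and an incident long thread
determine a {\it view}: root the cluster where the thread meets it, and keep the
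first $10\lambda$ edges of its other long thread, if any, as a {\it tail}.

A test is {\it local} if it has size at most $2\lambda+2$ and vanishes on all
planted trees. Let $\eps(R)$ be the degree of the root of $R$ minus $1$. This is a
local test of size $1$, and it is nonzero on every view.
\end{definition}

\begin{lemma}\label{views}
Every function on the views agrees with a local test. Also, $F$ and $F'$ have the
same views, with multiplicity.
\end{lemma}
\begin{proof}
Cutting the views at depth $\lambda+1$ yields distinct rooted trees $J$ of size at
most $2\lambda+1$. When these are ordered by size, the values of the local tests
$\eps e_J$ on the views form a triangular matrix with nonzero diagonal. This
proves the first claim.

Now take a local test that indicates one view. Apply it to the last offshoot of
each path of length $\lambda+1$ whose internal vertices have degree $2$. The sum
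counts the occurrences of the view. The cost is bounded, so Lemma~\ref{rules}(d)
applies.
\end{proof}

\begin{lemma}\label{weighted}
Let $R_1,\ldots,R_4$ be views, where $R_1$ has no tail. If
$$\psi(R_1)\eps(R_2)+\eps(R_1)\psi(R_2)=\psi(R_3)\eps(R_4)+\eps(R_3)\psi(R_4)$$
for every local test $\psi$ of size at most $\sz{R_1}+2$, then
$R_1\in\{R_3,R_4\}$.
\end{lemma}
\begin{proof}
Taking $\psi=\eps$ and $\psi=\eps^2$ shows that $\{\eps(R_1),\eps(R_2)\}$ and
$\{\eps(R_3),\eps(R_4)\}$ have the same product and sum, so they are equal. This
suffices if $R_1$ is a single vertex. Otherwise its root has degree at least $2$,
and $e_J$ vanishes on planted trees whenever $J$ has root degree at least $2$. If
$\eps(R_1)=\eps(R_2)$, then Lemma~\ref{four} applies. If not, then $R_2$ and one of
$R_3,R_4$ share a root degree different from that of $R_1$, so together they have
at most one signature. Now Lemma~\ref{isolate} applies with $j=2$.
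\end{proof}

\begin{remark}\label{pairs}
For local tests $\psi$ and $\chi$, let $N(F)=\sum\psi(R)\chi(R')z^r$. The sum is
over all directed paths in $F$ of positive length $r$, and $R$ and $R'$ are the
first and last offshoots. By Lemma~\ref{rules}, the coefficient of $z^r$ in
$N(F)-N(F')$ is $0$ when the sizes of $\psi$ and $\chi$ sum to at most $n/2-r$.

Only paths with both ends in clusters contribute, and a local test cannot see past
a long thread. Thus the paths inside a cluster contribute an amount determined by
its views, and by Lemma~\ref{views} these amounts cancel in $N(F)-N(F')$.

For a view $K$, let $\psi_K=\sum\psi(K_w)z^{d(w)}$. Here $w$ runs over the cluster,
$d(w)$ is its depth, and $K_w$ is the subtree of $K$ rooted at $w$. Two clusters at
distance $d$, whose views from the path joining them are $K$ and $K'$, contribute
$z^d(K*K')$, where $K*K'=\psi_K\chi_{K'}+\chi_K\psi_{K'}$. The constant term of
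$K*K'$ is $\psi(K)\chi(K')+\chi(K)\psi(K')$, which is nonzero when
$\psi=\chi=\eps$.
\end{remark}

\begin{theorem}\label{trees}
For large $n$, equivalent $n$-vertex trees are isomorphic.
\end{theorem}
\begin{proof}
Let $T$ and $T'$ be a counterexample. By Theorem~\ref{bounded}, $s\le s_0$. A
longest path in $T$ then contains $Z$ and continues into the two largest limbs,
one at each end, and likewise in $T'$. Since $T\not\cong T'$, there is another
limb, so $Z$ has a vertex of degree at least $3$. Since $\sz Z\le2\eta$, all such
vertices lie in one cluster $B$, which we regard as a link. Define $B'$ in $T'$
similarly.

The thread containing the first edge of either large limb has lengths in $T$ and
$T'$ that differ by at most $2\eta$. Hence it is long in both trees or in neither,
and we can write
$$T=\tr{x^\alpha A,\,B,\,x^\beta C}\qquad\text{and}\qquad
T'=\tr{x^{\alpha'}A,\,B',\,x^{\beta'}C},$$
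where the exponents are the lengths of the long threads at $B$ and $B'$. By
Lemma~\ref{views}, $B'\in\{B,\oB\}$, and so $\alpha+\beta=\alpha'+\beta'\le n-2$.
We also use $B$ and $\oB$ for the views rooted at their first terminals.

Let $A_0,A_1,\ldots$ be the successive clusters in $A$, viewed from $B$, with roots
at depths $0=a_0<a_1<\cdots$ in $A$. Define $C_i$ and $c_i$ similarly. By
Remark~\ref{pairs}, $N(T)-N(T')$ equals
\begin{equation}\label{diff}
\sum_iz^{a_i}\bigl(z^\alpha A_i*B-z^{\alpha'}A_i*B'\bigr)
+\sum_iz^{c_i}\bigl(z^\beta C_i*\oB-z^{\beta'}C_i*\overline{B'}\bigr).
\end{equation}
If $\{\alpha,\beta\}\ne\{\alpha',\beta'\}$, then the least of these four numbers
occurs only once and is at most $(\alpha+\beta)/2-1$, which is at most $n/2-2$.
With $\psi=\chi=\eps$, the coefficient at that exponent is nonzero, contradicting
Remark~\ref{pairs}. Hence $\{\alpha,\beta\}=\{\alpha',\beta'\}$.

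If $\alpha'=\alpha$, then $T'$ arises from $T$ by reversing $B$. If $\alpha'=\beta$
and $B'=\oB$, then it arises by reversing $B$ together with its two threads. If
$\alpha'=\beta$, $B'=B$, and $A=C$, then again it arises by reversing $B$.
Lemma~\ref{exchange} forbids all three cases. By symmetry, we may therefore assume
$$\alpha=\beta'<\beta=\alpha',\qquad B'=B\ne\oB,\qquad A\ne C.$$
Since $B$ is asymmetric and has nontrivial offshoots at both terminals,
$\sz B\ge4$. Counting edges yields
\begin{equation}\label{room}
n\ge\sz A+\sz C+\sz B+2\alpha+2.
\end{equation}

Now \eqref{diff} becomes
$(z^\alpha-z^\beta)\bigl(\sum z^{a_i}A_i*B-\sum z^{c_i}C_i*\oB\bigr)$. Let $i$ be
the least index for which $(a_i,A_i,C_i)\ne(c_i,\oB,B)$. It exists because the last
views have no tails, and all terms with smaller index cancel. Let
$d=\min\{a_i,c_i\}$ and $\sigma=\sz A+\sz C-2d$. By \eqref{room}, the coefficient
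of $z^{\alpha+d}$ must vanish whenever the sizes of $\psi$ and $\chi$ sum to at most
$(\sigma+\sz B)/2+1$. This allowance is at least $\sigma/2+3$. Using
$\psi=\chi=\eps$ forces $a_i=c_i$, and then all tests within the allowance satisfy
\begin{equation}\label{last}
\psi(A_i)\chi(B)+\chi(A_i)\psi(B)=\psi(C_i)\chi(\oB)+\chi(C_i)\psi(\oB).
\end{equation}

If $A_i$ or $C_i$ has a tail, then $\sigma\ge10\lambda$, so \eqref{last} holds for
all local tests. Lemma~\ref{views} then gives $\{A_i,B\}=\{C_i,\oB\}$, contrary to
the choice of $i$. Hence neither has a tail. Since $\sigma\ge\sz{A_i}+\sz{C_i}$,
Lemma~\ref{weighted} applies with the smaller of them as $R_1$, and it yields
$A_i=C_i$.

Since $A\ne C$, we now have $i\ge1$. Thus $\sigma\ge2$, and the allowance is at
least $\sz B/2+2$. With $\chi=\eps$, equation~\eqref{last} gives first
$\eps(B)=\eps(\oB)$ and then $\psi(B)=\psi(\oB)$ for all local $\psi$ of size at
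most $\sz B/2+1$. However, Lemma~\ref{reverse}, applied with the tail as the
attached tree, provides $J$ with $\sz J\le\sz B/2$ and $e_J(B)\ne e_J(\oB)$. The
test $\psi=\eps e_J$ gives a contradiction.
\end{proof}

\section{Disconnected Forests}\label{Sfor}

Corollary~\ref{count} disposes of components with size well below $n/2$. The only
new difficulty is a forest with two components of nearly equal size.

\begin{lemma}\label{twocomp}
For large $n$, equivalent $n$-vertex forests $T_1+T_2$ and $T_3+T_4$, each with two
components, are isomorphic.
\end{lemma}
\begin{proof}
If they have a component in common, then the other components have equal size and
the same subtree counts up to size $n/2$. Either their size is at most $n/2$ or
Theorem~\ref{trees} applies, so they are isomorphic. Suppose therefore that there
is no common component.

Let $s$ be $2$ plus the number of edges off longest paths in the four trees. Let
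$k=\FL{n/2}$, and assume $\sz{T_1}\ge\sz{T_3}\ge\sz{T_4}\ge\sz{T_2}$. Write $S=T_2$
and $\sz S=k-j$. By Corollary~\ref{count}, $\sz S>n/2-2\eta$, so $j<2\eta$. Since
$T_1$ does not embed in $T_3+T_4$, we have $k<\sz{T_1}\le k+j-1$, so $j\ge2$. Since
$T_1$ has at least two subtrees of size $k$, also $\sz{T_3}>k$. When $j=2$, this
gives $\sz{T_4}=\sz S$. In all cases, at most $j$ of the four trees properly
contain $S$.

The {\it width} of a vertex $w$ is the largest $h$ such that the branches at $w$
can be split into three groups, each with at least $h$ edges. Let $b(w)$ be the
size of a largest branch at $w$. An embedding of $S$ in $T_i$ raises each of these
quantities by between $0$ and $2j$, and vertices outside the image have width less
than $2j$. Let $w$ have maximum width $h$ in $S$.

{\bf Case 1:} {\it $h\ge10j$.}
In a tree $T_i$ containing $S$, call a vertex $y$ {\it eligible} if its width is at
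least $h-2j$ and $b(w)-2j\le b(y)\le b(w)+4j$. Let $y$ and $y'$ be distinct
eligible vertices. Every largest branch at $y$ contains $y'$, since otherwise
$b(y')\ge b(y)+h-2j>b(y)+6j$. Hence no eligible vertex lies between two others.
The paths joining three eligible vertices would thus meet at a vertex of width at
least $2(h-2j)$, which exceeds $h+2j$. Therefore $T_i$ has at most two eligible
vertices.

We claim that some vertex or edge of $S$ has at most one possible image in each
$T_i$. If $w$ does not, then there are embeddings $\phi$ and $\phi'$ in the same
tree with $\phi(w)\ne\phi'(w)$. By its width, $\phi'(w)$ equals $\phi(w')$ for some
$w'$. This $w'$ has width at least $h-2j$, and $|b(w')-b(w)|\le2j$. Hence all images
of $w$ and $w'$ are eligible, and the central vertex or edge of the $w,w'$-path has
the claimed property.

Measure depth from this vertex or edge. Each larger tree containing $S$ now has a
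single signature. The product in the proof of Lemma~\ref{isolate} is a function on
$S$-frames, with cost at most $j$, that indicates whether the image is a whole
component. Since $\sz S+j=k$, this contradicts Lemma~\ref{rules}(d).

{\bf Case 2:} {\it $h<10j$ and $s>s_0$} (we may enlarge the constant $s_0$).
Every vertex of $S$ has fewer than $100\eta$ edges outside its two largest
branches. Otherwise, taking its branches greedily in nonincreasing order of size
would form three groups of size at least $20\eta$. With $\mu=100\eta$, it follows
that $S$ has exactly one segment, and the offshoots at its ends have size less than
$2\mu$. Using this segment as the frame, Lemma~\ref{segment} and
Theorem~\ref{branch} indicate the components isomorphic to $S$ at cost
$O(\eta\log s)$.

The trees $T_1$ and $T_3$ share a subtree of size $k$, the tree $T_4$ embeds in
$T_1$, and $S$ embeds in $T_3$ or $T_4$. Hence the four diameters differ by
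$O(\eta)$, and the frame has length at most $n/2-s/4+O(\eta)$. For large $s_0$, this
again contradicts Lemma~\ref{rules}(d).

{\bf Case 3:} {\it $s\le s_0$.}
Use the clusters of Section~\ref{Sext}. An {\it arm} is a branch $x^dK$ consisting
of an end cluster $K$ and its long thread. For distinct arms $A$ and $A'$,
\eqref{shift} gives $\partial(A,A')=x^iu_0$ with $i\ge10\lambda$ and
$\deg u_0\le\lambda$. We will write the two forests as $AR+A'R'$ and $AR'+A'R$, where
$A$ and $A'$ are arms and $\partial(R,R')=x^{i'}v_0$ with $\deg v_0\le\lambda$. The
forests have $n-2$ edges, so by \eqref{half} the tree provided by Lemma~\ref{cross}
will have size at most $n/2$, a contradiction.

Suppose first that some component has at least three clusters. Delete the two arms
from a component with the most clusters, leaving a link $B$. A {\it reading} is a
way of listing a component from one end to the other as $\tr{A,B,C}$, with arms $A$
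and $C$. Since no component has more clusters, the readings that start with $A$
correspond to the branches isomorphic to $x^{\lambda+1}(\oB[A])$. Such branches
have size at most $n/2-8\lambda$, so Corollary~\ref{count}(a) applies. Hence the
readings in the two forests have the same first arms, and similarly the same last
arms.

A component has at most one reading if $B$ is asymmetric, and it has none or two if
$B$ is symmetric. As there is no common component, the forests must be
$\tr{A,B,C}+\tr{A',B,C'}$ and $\tr{A,B,C'}+\tr{A',B,C}$, with $A\ne A'$ and
$C\ne C'$. Take $R=B[C]$ and $R'=B[C']$.

Finally, suppose that each $T_i$ consists of two clusters joined by a thread of
length $d_i$. By Lemma~\ref{views}, the forests have the same four clusters, so
$d_1+d_2=d_3+d_4\le n-2$. As in Theorem~\ref{trees}, Remark~\ref{pairs} with
$\psi=\chi=\eps$ yields $\{d_1,d_2\}=\{d_3,d_4\}$. Renumber so that
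$d_1=d_3\le d_2=d_4$.

We claim that $T_1$ and $T_3$ may be assumed to have a view in common. If $d_1=d_2$,
then we can renumber to achieve this. Suppose that $d_1<d_2$ and no view is shared.
The four views of $T_1$ and $T_3$ are then those of either forest; let $\sigma$ be
their total size, and let $K$ be a smallest. The two in the tree not containing $K$
are nontrivial and hence have size at least $2$, so $\sigma\ge2\sz K+4$. Now
$n\ge\sigma+2d_1+3$ gives $n/2-d_1\ge\sz K+3$. Applying Lemma~\ref{weighted} to the
coefficient of $z^{d_1}$ in Remark~\ref{pairs} produces a shared view after all.

Thus $T_1=AR$ and $T_3=AR'$ for an arm $A$ and distinct views $R$ and $R'$ without
tails. Comparing the remaining clusters gives $T_2=A'R'$ and $T_4=A'R$ for an arm
$A'$. Since $T_1\not\cong T_4$, we have $A'\ne A$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
Let $F'$ have the same $(n-\ell)$-deck as the $n$-vertex forest $F$. By
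Theorem~\ref{recog}, $F'$ is a forest. Subtrees of a forest are induced, and
$n-\ell\ge\FL{n/2}+1$, so $F$ and $F'$ are equivalent.

Delete matching pairs of isomorphic components; the subtree counts still agree. By
Corollary~\ref{count}(b) with $s=2n$, every remaining component has more than $n/3$
vertices. If anything remains, then we have two large equivalent forests with at
most two components each and none in common. They have the same number of
components, since their numbers of vertices and edges agree. This contradicts
Theorem~\ref{trees} or Lemma~\ref{twocomp}. Hence $F\cong F'$.
\end{proof}

\end{document}
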